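\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{{\rm PG}}
\newcommand{\LL}{{\cal L}}
\newcommand{\cA}{{\cal A}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Ex}[Th]{Example}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\title{The smallest non-tight intriguing sets of planes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0ex
\parskip2ex

\maketitle

\begin{abstract}
We give a short proof of the theorem of De Winter and Metsch on the smallest non-tight intriguing sets in the Grassmann graph of planes of $\PG(n,q)$, $n\ge5$ odd. For $n=7$ the proof works for all $q$, which confirms their conjecture, and for $n=5$ it needs only $q\ge7$ instead of $q\ge25$.
\end{abstract}

\section{Introduction}

Consider a connected regular graph and a set $Y$ of its vertices that is neither empty nor the whole vertex set. In the terminology of De Bruyn and Suzuki \cite{DBS}, the set $Y$ is \textsl{intriguing} if the number of neighbours that a vertex has in $Y$ takes a constant value $x'$ on $Y$ and a constant value $x$ outside $Y$. Then the component of the characteristic vector of $Y$ orthogonal to the all-one vector is an eigenvector with eigenvalue $x'-x$. So $x'-x$ is a non-trivial eigenvalue, that is, one different from the valency. One calls $Y$ \textsl{tight} if $x'-x$ is the largest or the smallest non-trivial eigenvalue.

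The notion covers Cameron--Liebler line classes \cite{CL} as well as tight sets and $m$-ovoids of polar spaces \cite{BKLP}. De Winter and Metsch \cite{DWM} found non-tight intriguing sets in the Grassmann graph of planes of $\PG(n,q)$, $n$ odd, and determined the smallest possible size of such a set if $n\ge9$, if $n=7$ and $q\ge13$, and if $n=5$ and $q\ge25$. They conjectured that the condition on $q$ is superfluous for $n=7$. Further examples were later given by Mogilnykh \cite{Mog} and by De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM}, who study these sets as Boolean functions of degree two. The recent structure theorem of Filmus and Ihringer \cite{FI} for such functions concerns subspaces of large dimension rather than planes. We know of no proof of the main theorem of \cite{DWM} other than the original one.

Here we prove the following statement, which contains that theorem and the conjecture.

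\begin{Th}\label{Main}
For a non-tight intriguing set $\LL$ of the Grassmann graph of planes of $\PG(n,q)$ the following hold.
\begin{enumerate}
\item If $n\ge7$ is odd, then
\[
|\LL|\ge\frac{(q^{n+1}-1)(q^{n-1}-1)}{(q-1)(q^2-1)}.
\]
The sets attaining this bound are exactly those formed by the planes through the lines of a line spread.
\item If $n=5$ and $q\ge7$, then $|\LL|\ge(q+1)(q^2+1)(q^3+1)$. The planes of a symplectic polar space $W(5,q)$ attain this bound.
\end{enumerate}
\end{Th}

Two ideas shorten the proof. The first is that the numbers of planes of $\LL$ on any two lines are congruent modulo $1+q^2+\dots+q^{n-5}$. This settles all odd $n\ge7$ at once, and it replaces the eleven lemmas, leading through rich solids, $4$-spaces and $5$-spaces, that \cite{DWM} needs for $n=7$. The second, for $n=5$, is to apply the Cauchy--Schwarz inequality to all planes of $\LL$ in one solid, where \cite{DWM} applies inclusion--exclusion to several chosen subsets. What remains are two short counts.

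Several ingredients come from \cite{DWM}: the two examples, Lemma~\ref{points}, the notion of a full line and, for $n=5$, the plan of choosing an extremal solid up to duality and counting the planes that meet it in a line. Everything we use is proved here, apart from the spectrum of the Grassmann graph. Describing $\LL$ by weights on lines is the point of view of \cite{DDIM}. Other arithmetic conditions for sets of low degree appear in \cite{GM,KMW}, and our use of Cauchy--Schwarz is the second moment bound of Chung and Erd\H{o}s \cite{CE}.

We write $\theta_j:=1+q+\dots+q^j$ for $j\ge0$. Dimensions are projective, and a solid is a subspace of dimension three. Numbered statements of \cite{DWM} refer to its preprint version.

Section~\ref{SecEx} turns the definition into one equation and checks the examples, and Section~\ref{SecGen} derives three consequences of that equation. Part (b) of Theorem~\ref{Main} is proved in Section~\ref{Sec5} and part (a) in Section~\ref{Sec7}.

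\section{Examples}\label{SecEx}

Two planes of $\PG(n,q)$ are adjacent in the Grassmann graph when they meet in a line. For $n\ge5$ this graph has exactly three non-trivial eigenvalues, and the middle one is $\lambda_2=q^3\theta_{n-5}-q-1$ \cite[Theorem 9.3.3]{BCN}. An intriguing set is therefore non-tight precisely when $x'-x=\lambda_2$. Put
\[
M:=\lambda_2+\theta_2=\theta_{n-2}-q-1=q^2\theta_{n-4}.
\]
Let $\LL$ be a non-empty proper subset of the set of planes, with characteristic function $\chi$. The \textsl{degree} $d(\ell)$ of a line $\ell$ is the number of planes of $\LL$ on $\ell$. The sum of the degrees of the lines of a plane $\pi$ counts each neighbour of $\pi$ in $\LL$ once, and it counts $\pi$ itself $\theta_2$ times if $\pi\in\LL$. Hence $\LL$ is a non-tight intriguing set with parameter $x$ if and only if
\begin{equation}\label{basic}
\sum_{\ell\subset\pi}d(\ell)=x+M\chi(\pi)\qquad\text{for every plane }\pi.
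\end{equation}

\begin{Ex}\label{spread}
For odd $n$, let $\LL$ be the set of planes through the lines of a line spread. A spread line has degree $\theta_{n-2}=q+1+M$. Any other line meets $q+1$ spread lines and so has degree $q+1$. As no plane contains two spread lines, \eqref{basic} holds with $x=(q+1)\theta_2$.
\end{Ex}

\begin{Ex}\label{symplectic}
For $n=5$, let $\LL$ be the set of totally isotropic planes of a symplectic polarity. Totally isotropic lines have degree $q+1$ and all other lines have degree $0$. A plane of $\LL$ has $\theta_2$ totally isotropic lines and any other plane has $q+1$. So \eqref{basic} holds with $x=(q+1)^2$.
\end{Ex}

\section{General remarks on the degrees of lines}\label{SecGen}

From now on $n\ge5$ is odd and $\LL$ is a non-tight intriguing set with parameter $x$. Put
\[
m:=\frac{\theta_{n-4}}{q+1}=1+q^2+\dots+q^{n-5},\qquad\text{so that}\qquad M=q^2(q+1)m.
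\]

\begin{Le}\label{points}
Each point lies on exactly $r:=\theta_{n-2}x/(q+1)^2$ planes of $\LL$, and $|\LL|=\theta_nr/\theta_2$.
\end{Le}
\begin{proof}
Let $P$ be a point on $r_P$ planes of $\LL$, and sum \eqref{basic} over the planes on $P$. A line on $P$ occurs $\theta_{n-2}$ times and any other line once, so
\[
(\theta_{n-2}-1)(q+1)r_P+\theta_2|\LL|=\frac{\theta_{n-1}\theta_{n-2}}{q+1}\,x+Mr_P.
\]
Since $(\theta_{n-2}-1)(q+1)-M=q\theta_{n-2}\ne0$, the number $r_P$ does not depend on $P$, and thus $\theta_2|\LL|=\theta_nr_P$. Substituting this and using $q\theta_{n-2}+\theta_n=(q+1)\theta_{n-1}$ gives $r_P=r$.
\end{proof}

So $|\LL|$ is proportional to $x$. The bounds in Theorem~\ref{Main} say that $x\ge(q+1)\theta_2$ in (a) and $x\ge(q+1)^2$ in (b), and the two examples attain them.

\begin{Le}\label{solids}
Let $P$ be a point of a solid $S$. If $S$ contains $s$ planes of $\LL$, and $u$ of these pass through $P$, then
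\begin{align}
\sum_{\ell\subset S}d(\ell)&=(q^2+1)x+q^2ms,\label{total}\\
\sum_{P\in\ell\subset S}d(\ell)&=x+qm\bigl((q+1)u-s\bigr).\label{star}
\end{align}
\end{Le}
\begin{proof}
Call the two sums $T$ and $D$. Summing \eqref{basic} over the planes of $S$ gives $(q+1)T=\theta_3x+Ms$. Summing it over the planes of $S$ on $P$ gives $qD+T=\theta_2x+Mu$. Now solve for $T$ and $D$.
\end{proof}

\begin{Le}\label{congruence}
The degrees of any two lines are congruent modulo $m$.
\end{Le}
\begin{proof}
Take a point $P$ and a $4$-space $V$ on $P$. For a line $\ell$ with $P\in\ell\subset V$, sum \eqref{star} over the $\theta_2$ solids of $V$ on $\ell$. Every other line of $V$ on $P$ lies in $q+1$ of these solids, so
\[
q^2d(\ell)+(q+1)\sum_{P\in g\subset V}d(g)\equiv\theta_2x\pmod m.
\]
As $q$ is prime to $m$, the residue of $d(\ell)$ is the same for all these lines $\ell$. This proves the lemma for two lines that meet, and two skew lines have a transversal.
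\end{proof}

\section{The case $n=5$}\label{Sec5}

Here $m=1$ and $M=q^2(q+1)$. By Lemma~\ref{points} and Example~\ref{symplectic}, part (b) of Theorem~\ref{Main} amounts to the following.

\begin{Th}\label{Th5}
If $n=5$ and $q\ge7$, then $x\ge(q+1)^2$.
\end{Th}

For the rest of this section let $q\ge7$ and assume that $\delta:=(q+1)^2-x$ is positive. Since $r=(q^2+1)x/(q+1)$ is an integer, $q+1$ divides $2x$. Hence
\begin{equation}\label{delta}
\delta\ge\tfrac12(q+1)\qquad\text{and}\qquad r<(q+1)(q^2+1).
\end{equation}
Let $s$ be the largest number of planes of $\LL$ incident with one line or with one solid. A duality of $\PG(5,q)$ induces an automorphism of the Grassmann graph and interchanges lines and solids. So we may assume that some solid $S$ contains $s$ planes of $\LL$, while every line has degree at most $s$. Let $\cA$ be the set of these $s$ planes.

For a line $g$ of $S$, let $t(g)$ be the number of planes of $\cA$ on $g$, and call $g$ a \textsl{secant} if $t(g)\ge2$. The \textsl{weight} of $g$ is $w(g):=d(g)-t(g)$, the number of planes of $\LL$ that meet $S$ exactly in $g$. The weight of a set of lines is the sum of their weights, and the weight of a plane of $S$ is that of its set of lines.

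\begin{Le}\label{weights}
\begin{enumerate}
\item A plane of $S$ has weight $b:=x-s+q^3-q$ if it belongs to $\cA$, and weight $x-s$ otherwise.
\item The set of all lines of $S$ has weight $Z:=(q+1)b-q(q-1)\delta$.
\item We have $s\le x$, and hence $b\ge q^3-q$.
\end{enumerate}
\end{Le}
\begin{proof}
Two planes of $S$ share one line, so $\sum_{g\subset\pi}t(g)=s+(q^2+q)\chi(\pi)$ for every plane $\pi$ of $S$. Subtracting this from \eqref{basic} gives (a). By \eqref{total} the total weight is $(q^2+1)x+q^2s-\theta_2s=(q^2+1)x-(q+1)s$, which equals $Z$. As $Z\ge0$ and $x<(q+1)^2$, it follows that $s<\theta_3$. So some plane of $S$ is not in $\cA$, and its weight $x-s$ is non-negative.
\end{proof}

\begin{Le}\label{small}
We have $s\ge q+2$.
\end{Le}
\begin{proof}
For a plane of $\LL$, equation \eqref{basic} gives $x+q^2(q+1)\le\theta_2s$. Together with $s\le x$ this shows that $s\ge q$, and that $s=q$ forces $x=q$. The latter is impossible because $q+1$ divides $2x$.

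Assume that $s=q+1$. Then $\varepsilon(g):=q+1-d(g)$ is non-negative for all lines $g$, and by \eqref{basic} its sum over the lines of a plane of $\cA$ is $\delta$. There are at most $\binom{q+1}2$ secants, and each lies in at most $q-1$ of the $q^2(q+1)$ planes of $S$ outside $\cA$. So at least
\[
q^2(q+1)-\tbinom{q+1}2(q-1)=\tfrac12q(q+1)^2
\]
planes $\tau$ of $S$ are not in $\cA$ and contain no secant. Such a plane meets the planes of $\cA$ in $q+1$ different lines, whose degrees add up to at most $x$. Therefore $\sum_{\pi\in\cA}\varepsilon(\tau\cap\pi)\ge\delta$. Sum this over all these $\tau$. A line of a plane $\pi\in\cA$ equals $\tau\cap\pi$ for at most $q$ planes $\tau$, so $\frac12q(q+1)^2\delta\le q(q+1)\delta$, a contradiction.
\end{proof}

In particular secants exist. Let $\mu$ be the largest weight of a secant; then $\mu\le s-2$.

\begin{Le}\label{large}
We have $s\ge(q-1)^2$ and $\mu>x-s$.
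\end{Le}
\begin{proof}
Summing over the lines of $S$, we have $\sum w=Z$ and $\sum wt=sb$, and also $\sum wt(t-1)\le\mu\sum t(t-1)=\mu s(s-1)$. The Cauchy--Schwarz inequality $(\sum wt)^2\le(\sum w)(\sum wt^2)$ thus gives $b(sb-Z)\le Z(s-1)\mu$. As $Z<(q+1)b$, we get $sb-Z\le(q+1)(s-1)\mu$. On the other hand, Lemma~\ref{weights} and \eqref{delta} give
\[
sb-Z=(s-q-1)b+q(q-1)\delta\ge(q+1)q(q-1)(s-q-\tfrac12).
\]
Hence
\begin{equation}\label{CS}
q(q-1)(s-q-\tfrac12)\le(s-1)\mu.
\end{equation}
As $\mu\le s-2$, the convex function $f(z):=(z-1)(z-2)-q(q-1)(z-q-\frac12)$ satisfies $f(s)\ge0$. But
\[
f(q+2)=-\tfrac12q(q-5)<0\qquad\text{and}\qquad f(q^2-2q)=-\tfrac12(3q+1)(q-4)<0.
\]
Since $s\ge q+2$, it follows that $s\ge q^2-2q+1$. Consequently $x-s<4q$, whereas \eqref{CS} yields
\[
\mu\ge q(q-1)\Bigl(1-\frac{q-\frac12}{s-1}\Bigr)>q(q-1)\Bigl(1-\frac1{q-2}\Bigr)>q(q-3)\ge4q.\qedhere
\]
\end{proof}

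\begin{proof}[Proof of Theorem~\ref{Th5}]
Let $\ell$ be a secant of weight $\mu$. As $\mu>x-s$, all $q+1$ planes of $S$ on $\ell$ belong to $\cA$ by Lemma~\ref{weights}(a). Hence $\mu\le s-(q+1)<q(q+1)$. The lines of these planes are the lines of $S$ that meet $\ell$, and together they have weight $(q+1)b-q\mu$. Since $Z<(q+1)b$, the set of lines of $S$ skew to $\ell$ has weight less than $q\mu$.

The other $s-q-1\ge q^2-3q>2(q+1)$ planes of $\cA$ each meet $\ell$ in a point, so three of them meet $\ell$ in the same point $P$. Any two of the three share just one line, which is a secant, so the set of their lines has weight at least $3b-3\mu$. Each of these lines is skew to $\ell$ or passes through $P$. The set of lines of $S$ on $P$ has weight at most $r$, because this weight counts different planes of $\LL$ on $P$. Thus $3b-3\mu\le r+q\mu$, and with \eqref{delta} we obtain
\[
3(q^3-q)\le3b<(q+1)(q^2+1)+(q+3)q(q+1).
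\]
Dividing by $q+1$ leaves $q^2<6q+1$, which is false for $q\ge7$.
\end{proof}

\section{The case $n\ge7$}\label{Sec7}

Now $m\ge q^2+1$, and $q$ is arbitrary. By Lemma~\ref{points} and Example~\ref{spread}, part (a) of Theorem~\ref{Main} amounts to the following.

\begin{Th}\label{Th7}
If $n\ge7$ is odd and $x\le(q+1)\theta_2$, then $x=(q+1)\theta_2$ and $\LL$ is as in Example~\ref{spread}.
\end{Th}

For the rest of this section let $x\le(q+1)\theta_2$. A line is \textsl{full} if every plane on it is in $\LL$.

\begin{Le}\label{full}
If there is a full line, then the conclusion of Theorem~\ref{Th7} holds.
\end{Le}
\begin{proof}
A full line has degree $q+1+M\equiv q+1\pmod m$. As $m>q+1$, Lemma~\ref{congruence} shows that all degrees are at least $q+1$. Applying \eqref{basic} to the planes outside $\LL$, we see that $x=(q+1)\theta_2$ and that every line that is not full has degree $q+1$. For a plane $\pi$ with $k$ full lines, \eqref{basic} now reads $x+kM=x+M\chi(\pi)$, so $k=\chi(\pi)$. Thus the full lines are pairwise skew and $\LL$ is the set of planes through them. By Lemma~\ref{points} their number is $|\LL|/\theta_{n-2}=\theta_n/(q+1)$, so they form a spread.
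\end{proof}

We assume from now on that no line is full, and derive a contradiction. Let $d_0$ be the smallest degree. By Lemma~\ref{congruence} we can write $d(\ell)=d_0+me(\ell)$ with integers $e(\ell)\ge0$. With $y:=(x-\theta_2d_0)/m$, equation \eqref{basic} becomes
\begin{equation}\label{reduced}
\sum_{\ell\subset\pi}e(\ell)=y+q^2(q+1)\chi(\pi).
\end{equation}
In particular $y$ is an integer.

\begin{Le}\label{zero}
We have $d_0=0$ and $y\le2q$.
\end{Le}
\begin{proof}
Every line $\ell$ lies in a plane outside $\LL$, so $e(\ell)\le y$. Assume that $d_0\ge1$. Then a line with $e=0$ lies in a plane of $\LL$, and for this plane \eqref{reduced} gives $y+q^2(q+1)<\theta_2y$, that is, $y\ge q+1$. But then $x\ge\theta_2+(q^2+1)(q+1)>(q+1)\theta_2$. Hence $d_0=0$, and $y=x/m\le(q+1)\theta_2/(q^2+1)<2q+1$.
\end{proof}

So $d=me$ and $x=my$. Call a line \textsl{covered} if it lies in a plane of $\LL$, or equivalently if $e\ge1$ for this line. By \eqref{reduced} and Lemma~\ref{zero},
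\begin{equation}\label{covered}
\text{a plane with more than $2q$ covered lines belongs to $\LL$.}
\end{equation}

\begin{Le}\label{closure}
Let $\ell$ be a line with $e(\ell)\le q$, and let $\pi_1,\pi_2\in\LL$ be different planes on $\ell$. Then all planes on $\ell$ in the solid $S=\langle\pi_1,\pi_2\rangle$ belong to $\LL$.
\end{Le}
\begin{proof}
Let $s$ be the number of planes of $\LL$ in $S$. Comparing \eqref{total}, divided by $m$, with the sum of $e$ over the lines of $\pi_1$ and $\pi_2$ gives
\[
(q^2+1)y+q^2s\ge2\bigl(y+q^2(q+1)\bigr)-e(\ell).
\]
As $y\le2q$ and $e(\ell)\le q$, this implies $s\ge3$. So $x-qms=m(y-qs)$ is negative, and $u=0$ is impossible in \eqref{star}. Hence the planes of $\LL$ in $S$ cover all points of $S$.

Therefore each plane $\tau\notin\LL$ of $S$ is the union of its covered lines, and so has at least $q+1$ of them. By \eqref{reduced}, every line of $\tau$ then has $e\le y-q$. Since $y\le2q$, we have $\theta_2(y-q)<y+q^2(q+1)$, so for $i=1,2$ the plane $\pi_i$ has a line $\ell_i$ with $e(\ell_i)>y-q$. Thus all planes of $S$ on $\ell_i$ belong to $\LL$. If $\ell_1=\ell_2$, then this line is $\ell$ and we are done.

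Otherwise choose a point $P\in\ell_1$ with $\ell_1\cap\ell_2\subseteq\{P\}$. Every line of $S$ that meets $\ell_1$ or $\ell_2$ is covered. A plane of $S$ missing $P$ contains a point of $\ell_1$ and a different point of $\ell_2$, so it has at least $2q+1$ covered lines and belongs to $\LL$ by \eqref{covered}. Each line of $S$ lies in such a plane or passes through $P$, so all lines of $S$ are covered. By \eqref{covered}, all planes of $S$ belong to $\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th7}]
Take a plane of $\LL$. Since $y+q^2(q+1)<(q+1)\theta_2$, it has a line $\ell$ with $1\le e(\ell)\le q$. By Lemma~\ref{closure}, the planes of $\LL$ on $\ell$ are the points of a subspace of the quotient geometry at $\ell$. So $me(\ell)=d(\ell)=\theta_j$ for some $j$, and $j\ge1$ because $m>1$. As $m\equiv1\pmod{q^2}$, it follows that $e(\ell)\equiv q+1\pmod{q^2}$, contrary to $1\le e(\ell)\le q$. Hence a full line exists, and Lemma~\ref{full} applies.
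\end{proof}

The proof of Theorem~\ref{Main} is now complete.

\section{Final comments}

We have not treated the further results of \cite{DWM}, namely the bounds for even $n$ and the structural information on sets with $n=5$ and $x=(q+1)^2$. The following questions are not answered by our arguments.

\begin{itemize}
\item Does Theorem~\ref{Main}(b) hold for all $q\le5$? Lemma~\ref{small} does, but the estimates after it need $q\ge7$.
\item For $n=5$, must a set with $x=(q+1)^2$ come from a symplectic polarity? This question was already left open in \cite{DWM}.
\item For odd $n\ge7$, what is the second smallest value of $x$? The symplectic examples of \cite{DDIM} have $x=(q+1)\theta_{n-4}$.
\end{itemize}

\end{document}
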